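\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mM}{\mathcal{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Maximal Riesz transforms by rotating a plane]{Dimension-free $L^p$ estimates for higher order maximal Riesz transforms by rotating a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kucharski, Wr\'obel, and Zienkiewicz that a vector of maximal Riesz transforms of order $k$ is controlled in $L^p(\R^d)$, $1<p<\infty$, by the corresponding vector of Riesz transforms, uniformly in $d$. The proof writes every truncated Riesz transform as a weighted average of rotated copies of one two-dimensional singular integral. A single argument covers all orders and all $d\ge2$. It also lowers the exponent in the dependence of the constant on $p$ from $5/2+k/2$ to $2+k/2$.
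\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a positive integer and let $\mH_k$ be the space of complex-valued harmonic polynomials on $\R^d$ that are homogeneous of degree $k$. Each $P\in\mH_k$ gives rise to the truncated Riesz transforms
\[
R_P^tf(x)=\gamma_k\int_{|y|>t}\frac{P(y)}{|y|^{d+k}}f(x-y)\,dy,\qquad t>0,\qquad
\gamma_k=\frac{\Gamma(\frac{d+k}{2})}{\pi^{d/2}\,\Gamma(\frac k2)},
\]
and to the Riesz transform and the maximal Riesz transform
\[
R_Pf=\lim_{t\to0^+}R_P^tf,\qquad R_P^*f=\sup_{t>0}|R_P^tf|.
\]
The operator $R_P$ is bounded on $L^p(\R^d)$ for $1<p<\infty$, and by \cite[p.~73]{stein}
\begin{equation}\label{eq:m}
\widehat{R_Pf}(\xi)=(-i)^kP(\xi/|\xi|)\,\widehat f(\xi).
\end{equation}

Bounds independent of $d$ go back to Stein \cite{stein83}, who treated the vector of first order transforms. Duoandikoetxea and Rubio de Francia \cite{DR} passed to higher orders by means of the Calder\'on--Zygmund method of rotations \cite{CZ}. A complex form of that method, which applies to even kernels as well as odd ones, is due to Iwaniec and Martin \cite{IM}.

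Our subject is the inequality
\begin{equation}\label{eq:MV}
\|R_P^*f\|_{L^p(\R^d)}\le C\,\|R_Pf\|_{L^p(\R^d)},\qquad 1<p<\infty.
\end{equation}
Mateu, Orobitg, P\'erez, and Verdera \cite{MV,MOPV,MOV} discovered it, with $C$ depending on $d$. For $k=1$ this dependence was removed by Kucharski and Wr\'obel \cite{KW} when $p=2$ and by Liu, Melentijevi\'c, and Zhu \cite{LMZ} when $p\ge2$; see also \cite{CLSY}. Kucharski, Wr\'obel, and Zienkiewicz obtained a dimension-free and vector-valued form of \eqref{eq:MV} for all $p\in(1,\infty)$, first for odd $k$ \cite{KWZodd} and then for every $k$ \cite{KWZ}. The proof in \cite{KWZ} extends the operators to $\CC^d$, uses the complex method of rotations there, restricts back to $\R^d$, and finally estimates the error that the restriction produces.

A shorter proof was recently given by Kucharski and Kwa\'snicki \cite{KK}. It starts from the hypergeometric formula of \cite{KKW} for the kernel that carries $R_Pf$ to $R_P^tf$. It then appeals to maximal inequalities for derivatives of spherical means \cite{Kw} and to a vector-valued extension of them established for this purpose. There are four cases, according to the parity of $k$ and the size of $d$. The theorem of \cite{KK} allows $\ell^r$ norms in place of $\ell^2$, but it does not specify how the constant grows with $p$.

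The aim of this paper is to give a simpler proof, which also keeps track of $p$. Put $p^*=\max(p,(p-1)^{-1})$.

\begin{theorem}\label{thm:main}
For every positive integer $k$ there is a constant $C_k$ with the following property. If $d\ge1$, $1<p<\infty$, $\mP_k\subseteq\mH_k$, and $f\in L^p(\R^d)$, then
\[
\bigg\|\Big(\sum_{P\in\mP_k}|R_P^*f|^2\Big)^{1/2}\bigg\|_{L^p(\R^d)}
\le C_k\,(p^*)^{2+k/2}\,
\bigg\|\Big(\sum_{P\in\mP_k}|R_Pf|^2\Big)^{1/2}\bigg\|_{L^p(\R^d)}.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{KWZ}, where $k\le d$ and the exponent is $5/2+k/2$. For a one-element set $\mP_k$ it gives \cite[Theorem 1.2]{KWZ}. The same proof yields a bound in terms of $f$ itself, with smaller exponents than those of \cite[Corollary 1.3]{KWZ}.

\begin{cor}\label{cor:main}
Suppose that $N=\dim\mH_k\ge1$, and let $Y_1,\dots,Y_N$ be a basis of $\mH_k$ that is orthonormal for the uniform probability measure on $S^{d-1}$. Then for $1<p<\infty$ and $f\in L^p(\R^d)$
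\[
\bigg\|\Big(\frac1N\sum_{j=1}^N|R_{Y_j}^*f|^2\Big)^{1/2}\bigg\|_{L^p(\R^d)}
\le C_k\,(p^*)^{3+k/2}\max\big(1,(p-1)^{-k/2}\big)\,\|f\|_{L^p(\R^d)},
\]
where $C_k$ depends only on $k$.
\end{cor}

\subsection{Structure of the paper and the method}
The proof has three ingredients.

The first is a method of rotations in which lines are replaced by two-dimensional planes of $\R^d$. Let $T_U^t$ be the truncated singular integral with kernel $w^k/|w|^{k+2}$, $w\in\CC$, acting along the plane spanned by the first two columns of an orthogonal matrix $U$. In Section~\ref{sec:rot} we show that
\begin{equation}\label{eq:introrot}
R_P^t=c\int_{O(d)}P(Ue_1)\,T_U^t\,d\mu(U),\qquad 0<c\le C_k\,d^{k/2}.
\end{equation}
The plane is embedded isometrically, so the truncations on the two sides match exactly. For this reason no extension, restriction, or error term appears.

The second ingredient is the factorization
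\[
R_P^t=\frac{(-1)^k}{N}\sum_{j=1}^NR_{Y_j}^tR_{Y_j}R_P,
\]
in which the basis $(Y_j)$ is real. In Section~\ref{sec:fa} it is derived from rotational symmetry, without computing the multiplier of $R_P^t$.

The third ingredient, in Section~\ref{sec:pr}, is the orthogonal projection onto spherical harmonics of degree $k$. By \eqref{eq:introrot}, the operator standing in front of $R_P$ above is $\pm c^2/N$ times a composition of three maps: apply $T_U^0$, project in the variable $U$, and then apply $T_U^t$ and average. These steps cost $p^*$, $(p^*)^{k/2}$, and $p^*$, respectively, and $c^2/N$ is bounded in $d$.

Much of this scheme is borrowed. The existence of a factorization is implicit in \cite{MV,MOPV,MOV} and explicit in \cite{KW,KWZ}, and in \cite{KKW} the factor is computed from Bochner's relation. Expressing the factor through products of truncated and untruncated transforms, and applying a method of rotations to both, is the strategy of \cite{KWZodd,KWZ}. The planar kernel is that of \cite{IM}, and averaging over subspaces of fixed dimension is familiar from \cite{SS}. The third step is the argument of \cite{DR}, phrased with a projection as in Pisier's paper \cite{Pi}. The new point, as far as we know, is formula \eqref{eq:introrot}.

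Apart from the basic properties of $R_P$ recalled above, we quote only the facts about spherical harmonics listed below and textbook Calder\'on--Zygmund theory on $\R$ and $\R^2$, stated in the Appendix.

\subsection{Notation}\label{sec:not}
\begin{enumerate}
\item We write $X\lesssim Y$ if $X\le C_kY$ with $C_k$ depending on $k$ alone. We assume $d\ge2$, except where the elementary case $d=1$ is mentioned.

\item The uniform probability measure on $S^{d-1}$ is $\sigma$, and the Haar probability measure on the orthogonal group $O(d)$ is $\mu$. For $U\in O(d)$ we always write
\[
\theta=Ue_1,\qquad \eta=Ue_2,\qquad \theta_\alpha=\theta\cos\alpha+\eta\sin\alpha .
\]
Under $\mu$ the vector $\theta$ has distribution $\sigma$. Given $\theta$, the vector $\eta$ has the uniform distribution $\sigma_\theta$ on the unit sphere of $\theta^\perp$.

\item By $\mS_0$ we denote the space of functions whose Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$ lies in $C_c^\infty(\R^d\setminus\{0\})$. It is dense in $L^p(\R^d)$ for $1<p<\infty$, and by \eqref{eq:m} every $R_P$ maps it into itself.

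\item Operators, including maximal ones, act on a finite sequence $g=(g_1,\dots,g_S)$ coordinate by coordinate. We let $\|g\|_p$ be the norm of $(\sum_s|g_s|^2)^{1/2}$ in $L^p$ of Lebesgue measure. For sequences of functions on $O(d)$ the norm $\|\cdot\|_{L^p(\mu)}$ is defined in the same way.

\item We fix a basis $Y_1,\dots,Y_N$ of $\mH_k$ that is real-valued and orthonormal in $L^2(\sigma)$. From \cite[Chapter IV, \S2]{SW} we recall that
\begin{equation}\label{eq:N}
N=\binom{d+k-2}{k}+\binom{d+k-3}{k-1}\gtrsim d^k,\qquad
\sum_{j=1}^NY_j^2=N\quad\text{on }S^{d-1}.
\end{equation}

\item The uniqueness of zonal harmonics \cite[Chapter IV, \S2]{SW} will be used in the following form. Let $e\in S^{d-1}$, and let $L$ be a linear functional on $\mH_k$ such that $L(P\circ V)=L(P)$ for all $V\in O(d)$ fixing $e$. Then there is $\lambda\in\CC$ with
\begin{equation}\label{eq:zonal}
L(P)=\lambda P(e),\qquad P\in\mH_k.
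\end{equation}
Indeed, the harmonic representing $L$ is invariant under these $V$, so it is a multiple of the zonal harmonic with pole $e$.

\item Real-valued $P\in\mH_k$ satisfy the reverse H\"older inequality \cite{Du} (see also \cite{DR})
\begin{equation}\label{eq:RH}
\|P\|_{L^p(\sigma)}\le(p-1)^{k/2}\|P\|_{L^2(\sigma)},\qquad 2\le p<\infty.
\end{equation}
\end{enumerate}

\section{The method of rotations with planes}\label{sec:rot}

In this section we prove \eqref{eq:introrot}. Let $f\in\mS_0$ and put $R_P^0=R_P$. In polar coordinates we have, for $t\ge0$,
\begin{equation}\label{eq:polar}
R_P^tf(x)=\beta\int_t^\infty A_P^rf(x)\,\frac{dr}{r},\qquad
A_P^rf(x)=\int_{S^{d-1}}P(\theta)f(x-r\theta)\,d\sigma(\theta).
\end{equation}
Here $\beta$ is $\gamma_k$ times the area of $S^{d-1}$, so by Stirling's formula
\[
\beta=\frac{2\,\Gamma(\frac{d+k}{2})}{\Gamma(\frac d2)\,\Gamma(\frac k2)}\lesssim d^{k/2}.
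\]
For $U\in O(d)$ and $t>0$, writing $w=w_1+iw_2\in\CC$, we define
\begin{equation}\label{eq:T}
T_U^tf(x)=\int_{|w|>t}\frac{w^k}{|w|^{k+2}}\,f(x-w_1\theta-w_2\eta)\,dw
=\int_t^\infty\!\!\int_0^{2\pi}e^{ik\alpha}f(x-r\theta_\alpha)\,d\alpha\,\frac{dr}{r}.
\end{equation}
The integral in $\alpha$ is $O(\min(r,1/r))$, uniformly in $U$ and locally uniformly in $x$. Hence the last expression also defines $T_U^0f$, and it is continuous in $(t,U,x)\in[0,\infty)\times O(d)\times\R^d$. We set $T_U^*f=\sup_{t\ge0}|T_U^tf|$.

\begin{pro}\label{pro:rot}
There is a number $c=c(d,k)$ with $0<c\lesssim d^{k/2}$ such that
\begin{equation}\label{eq:rot}
R_P^tf(x)=c\int_{O(d)}P(\theta)\,T_U^tf(x)\,d\mu(U)
\end{equation}
for all $P\in\mH_k$, $f\in\mS_0$, $t\ge0$, and $x\in\R^d$.
\end{pro}

\begin{proof}
Let $F$ be a continuous function on $S^{d-1}$. Since $\mu$ is right invariant, the pairs $(\theta,\theta_\alpha)$ and $(\theta_{-\alpha},\theta)$ have the same distribution. Moreover,
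\[
\theta_{-\alpha}=\tfrac12e^{i\alpha}(\theta+i\eta)+\tfrac12e^{-i\alpha}(\theta-i\eta),
\]
so $P(\theta_{-\alpha})$ is a trigonometric polynomial in which $e^{-ik\alpha}$ has the coefficient $2^{-k}P(\theta-i\eta)$. Therefore
\begin{equation}\label{eq:circle}
\begin{split}
\int_{O(d)}P(\theta)\int_0^{2\pi}e^{ik\alpha}F(\theta_\alpha)\,d\alpha\,d\mu
&=\int_{O(d)}F(\theta)\int_0^{2\pi}e^{ik\alpha}P(\theta_{-\alpha})\,d\alpha\,d\mu\\
&=\frac{2\pi}{2^k}\int_{S^{d-1}}F(\theta)\int P(\theta-i\eta)\,d\sigma_\theta(\eta)\,d\sigma(\theta).
\end{split}
\end{equation}

As a functional of $P$, the last inner integral is invariant under the orthogonal maps fixing $\theta$. By \eqref{eq:zonal} it equals $aP(\theta)$, with $a$ independent of $P$. To find $a$, take a unit vector $v\perp\theta$ and the harmonic polynomial $P(x)=(x\cdot\theta+i\,x\cdot v)^k$. Then $P(\theta)=1$ and $P(\theta-i\eta)=(1+\eta\cdot v)^k$, so Bernoulli's inequality gives
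\[
a=\int(1+\eta\cdot v)^k\,d\sigma_\theta(\eta)\ge\int(1+k\,\eta\cdot v)\,d\sigma_\theta(\eta)=1.
\]
This formula also shows that $a$ does not depend on $\theta$. Thus \eqref{eq:circle} equals $2^{1-k}\pi a\int PF\,d\sigma$.

Now take $F(\theta)=f(x-r\theta)$ and integrate over $r>t$ against $dr/r$. By \eqref{eq:polar} and \eqref{eq:T} we get \eqref{eq:rot} with $c=2^{k-1}\beta/(\pi a)\lesssim d^{k/2}$.
\end{proof}

The operators $T_U^t$ act in two variables only, so their bounds do not involve $d$.

\begin{pro}\label{pro:T}
If $1<p<\infty$, $U\in O(d)$, and $g$ is a finite sequence in $\mS_0$, then
\[
\|T_U^0g\|_p\le\|T_U^*g\|_p\lesssim p^*\|g\|_p .
\]
\end{pro}

\begin{proof}
On each plane parallel to $\operatorname{span}(\theta,\eta)$ the operator $T_U^*$ is the maximal singular integral on $\CC$ with kernel $w^k/|w|^{k+2}$. Apply on each such plane the classical vector-valued inequality for this operator (Lemma~\ref{lem:CZ} in the Appendix), and integrate the $p$-th powers over the remaining $d-2$ variables.
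\end{proof}

\section{Factorization}\label{sec:fa}

We next express $R_P^tf$ through $R_Pf$. For $g\in\mS_0$ and $t>0$ let
\begin{equation}\label{eq:M}
W_\theta g=\sum_{j=1}^NY_j(\theta)\,R_{Y_j}g,\qquad
M^tg=\frac{(-1)^kc}{N}\int_{O(d)}T_U^t(W_\theta g)\,d\mu(U),
\end{equation}
where $c$ is the number from Proposition~\ref{pro:rot}. Note that $W_\theta g\in\mS_0$.

\begin{pro}\label{pro:fact}
For all $P\in\mH_k$, $f\in\mS_0$, and $t>0$ we have $R_P^tf=M^t(R_Pf)$.
\end{pro}

\begin{proof}
The multiplier of $A_P^r$ at $\xi\ne0$ is $\int P(\theta)e^{-2\pi ir\theta\cdot\xi}\,d\sigma(\theta)$. By \eqref{eq:zonal} it equals $\lambda(r,\xi)P(\xi/|\xi|)$, with $\lambda(r,\xi)$ independent of $P$. Together with \eqref{eq:m} this shows that $A_P^rR_Q=A_Q^rR_P$ on $\mS_0$ for all $P,Q\in\mH_k$. Hence, by \eqref{eq:polar},
\[
R_P^tR_Q=R_Q^tR_P\quad\text{on }\mS_0.
\]
By \eqref{eq:m} and \eqref{eq:N} we also have $\sum_jR_{Y_j}R_{Y_j}f=(-1)^kNf$. Since Riesz transforms commute, it follows that
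\[
(-1)^kN\,R_P^tf=\sum_{j=1}^NR_P^tR_{Y_j}R_{Y_j}f=\sum_{j=1}^NR_{Y_j}^tR_{Y_j}(R_Pf).
\]
It remains to substitute \eqref{eq:rot} for each $R_{Y_j}^t$.
\end{proof}

Put $M^*g=\sup_{t>0}|M^tg|$. The main theorem is a consequence of the following estimate, which is proved in the next section.

\begin{theorem}\label{thm:M}
If $1<p<\infty$ and $g$ is a finite sequence in $\mS_0$, then
\[
\|M^*g\|_p\lesssim(p^*)^{2+k/2}\|g\|_p .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $\mP_k$ is finite and $f\in\mS_0$. For $d\ge2$ apply Proposition~\ref{pro:fact} and Theorem~\ref{thm:M} with $g=(R_Pf)_{P\in\mP_k}$. For $d=1$ every $R_P$ is a multiple of the Hilbert transform $H$. Since $H^2=-I$, two applications of Lemma~\ref{lem:CZ} give $\|H^*f\|_p\lesssim p^*\|f\|_p\lesssim(p^*)^2\|Hf\|_p$.

For $f\in L^p(\R^d)$ choose $f_n\in\mS_0$ converging to $f$ in $L^p$. Then $R_Pf_n\to R_Pf$ in $L^p$. The kernel of $R_P^t$ lies in $L^{p/(p-1)}$, so $R_P^tf_n(x)\to R_P^tf(x)$ for all $x$ and all $t>0$. Thus $R_P^*f\le\liminf_nR_P^*f_n$, and Fatou's lemma gives the inequality for $f$.

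Monotone convergence extends it to countable $\mP_k$. An uncountable $\mP_k$ may be replaced by a countable dense subset: for almost every $x$ the summands are continuous in $P$, so neither sum changes.
\end{proof}

\section{Projection}\label{sec:pr}

To prove Theorem~\ref{thm:M} we have to estimate $W_\theta g$. The functions $U\mapsto Y_j(Ue_1)$ are orthonormal in $L^2(\mu)$. Let $\Pi$ be the orthogonal projection onto their span,
\[
\Pi F(U)=\sum_{j=1}^NY_j(Ue_1)\int_{O(d)}Y_j(Ve_1)F(V)\,d\mu(V).
\]
Formula \eqref{eq:rot} with $t=0$ and $P=Y_j$ shows that for every $x\in\R^d$
\begin{equation}\label{eq:W}
W_\theta g(x)=c\,\Pi F_x(U),\qquad\text{where}\qquad F_x(V)=T_V^0g(x).
\end{equation}

\begin{pro}\label{pro:Pi}
If $1<p<\infty$ and $F$ is a finite sequence of continuous functions on $O(d)$, then
\[
\|\Pi F\|_{L^p(\mu)}\le(p^*)^{k/2}\|F\|_{L^p(\mu)}.
\]
\end{pro}

\begin{proof}
Treating real and imaginary parts as separate coordinates, we may assume that $F$ is real. Then $\Pi F_s(U)=P_s(\theta)$ with real $P_s\in\mH_k$. For $p\ge2$ the triangle inequality in $L^{p/2}$ and \eqref{eq:RH} give
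\begin{equation}\label{eq:2p}
\|\Pi F\|_{L^p(\mu)}^2\le\sum_s\|P_s\|_{L^p(\sigma)}^2\le(p-1)^k\sum_s\|P_s\|_{L^2(\sigma)}^2\le(p-1)^k\|F\|_{L^2(\mu)}^2 .
\end{equation}
For $p<2$, since $\Pi$ is self-adjoint, \eqref{eq:2p} for the conjugate exponent yields by duality
\begin{equation}\label{eq:p2}
\|\Pi F\|_{L^2(\mu)}\le(p-1)^{-k/2}\|F\|_{L^p(\mu)}.
\end{equation}
In both cases the claim follows because $\mu$ is a probability measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
By \eqref{eq:M}, Minkowski's integral inequality, Proposition~\ref{pro:T}, and H\"older's inequality,
\[
\|M^*g\|_p\le\frac cN\int_{O(d)}\|T_U^*(W_\theta g)\|_p\,d\mu(U)
\lesssim\frac cN\,p^*\Big(\int_{O(d)}\|W_\theta g\|_p^p\,d\mu(U)\Big)^{1/p}.
\]
Now use \eqref{eq:W} and Proposition~\ref{pro:Pi} for each fixed $x$, integrate in $x$, and apply Proposition~\ref{pro:T} once more:
\[
\Big(\int_{O(d)}\|W_\theta g\|_p^p\,d\mu(U)\Big)^{1/p}
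\le c\,(p^*)^{k/2}\Big(\int_{O(d)}\|T_U^0g\|_p^p\,d\mu(U)\Big)^{1/p}
\lesssim c\,(p^*)^{1+k/2}\|g\|_p .
\]
Since $c^2\lesssim d^k\lesssim N$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main} it suffices to show that
\[
\bigg\|\Big(\frac1N\sum_{j=1}^N|R_{Y_j}f|^2\Big)^{1/2}\bigg\|_p\lesssim p^*\max\big(1,(p-1)^{-k/2}\big)\|f\|_p,
\]
and by density we may take $f\in\mS_0$. For $d=1$ this follows from Lemma~\ref{lem:CZ}. Let $d\ge2$. The sum does not depend on the orthonormal basis, so we use the real one. By \eqref{eq:W} with $g=f$, and by \eqref{eq:p2} when $p<2$,
\[
\Big(\sum_{j=1}^N|R_{Y_j}f(x)|^2\Big)^{1/2}=c\,\|\Pi F_x\|_{L^2(\mu)}\le c\max\big(1,(p-1)^{-k/2}\big)\|F_x\|_{L^p(\mu)}.
\]
Take the $L^p$ norm in $x$, and use Proposition~\ref{pro:T} and $c^2\lesssim N$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:M} remains true with $\ell^r$, $1<r<\infty$, in place of $\ell^2$, as in \cite{KK}, with a constant depending on $k$, $p$, and $r$. The proof in the Appendix is unchanged if $L^2$ and $\ell^2$ are replaced by $L^r$ and $\ell^r$. For the projection, choose $m\ge2$ so that $p$ and $r$ lie between $m'=m/(m-1)$ and $m$. Then \eqref{eq:2p}, \eqref{eq:p2}, the identity $\Pi^2=\Pi$, and the inequalities of H\"older and Minkowski give
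\[
\|\Pi F\|_{L^p(\mu;\ell^r)}\le\|\Pi F\|_{\ell^r(L^m(\mu))}\le(m-1)^k\|F\|_{\ell^r(L^{m'}(\mu))}\le(m-1)^k\|F\|_{L^p(\mu;\ell^r)}.
\]
\end{remark}

\section{Appendix}

Here we record the classical inequality on the line and in the plane that was used above. Let either $n=1$ and $K(w)=1/w$, or $n=2$ and $K(w)=w^k/|w|^{k+2}$, and put
\[
T^*h(z)=\sup_{t>0}\Big|\int_{|w|>t}K(w)h(z-w)\,dw\Big|,\qquad z\in\R^n.
\]

\begin{lemma}\label{lem:CZ}
If $1<p<\infty$ and $h=(h_1,\dots,h_S)$ is a sequence of Schwartz functions on $\R^n$, then $\|T^*h\|_p\lesssim p^*\|h\|_p$.
\end{lemma}

We include the usual argument, which is also the one used in \cite{KWZ}, to exhibit the dependence on $p$. It rests on three textbook results, in which $C$ is an absolute constant since $n\le2$.

\begin{enumerate}
\item[(a)] The operator $T^*$ is bounded on scalar-valued $L^2(\R^n)$ \cite[Chapter II, \S4]{stein}.
\item[(b)] The Hardy--Littlewood maximal operator $\mM$ on $\R^n$ satisfies the Fefferman--Stein inequality $\|\mM h\|_p\le Cp^*\|h\|_p$ for finite sequences $h$ \cite[Theorem 5.6.6]{Gr}.
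\item[(c)] Let $B_1,B_2$ be finite-dimensional normed spaces. Let $\vec K\colon\R^n\to\mathcal L(B_1,B_2)$ be smooth and vanish near $0$, with $\|\vec K(w)\|\le A|w|^{-n}$ and $\|\partial_l\vec K(w)\|\le A|w|^{-n-1}$ for $1\le l\le n$. If convolution with $\vec K$ has norm at most $A$ from $L^2(\R^n;B_1)$ to $L^2(\R^n;B_2)$, then it has norm at most $CAp^*$ from $L^p(\R^n;B_1)$ to $L^p(\R^n;B_2)$. This is a case of the Benedek--Calder\'on--Panzone theorem \cite[Theorem 5.6.1]{Gr}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:CZ}]
Fix a smooth $\varphi\colon[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and let $K_t(w)=\varphi(|w|/t)K(w)$. This kernel differs from the sharp truncation only where $t\le|w|\le2t$, and there by at most $t^{-n}$. Hence
\begin{equation}\label{eq:smooth}
\Big|\,T^*h_s-\sup_{t>0}|K_t*h_s|\,\Big|\lesssim\mM h_s .
\end{equation}
We also have $|K_t(w)|\le|w|^{-n}$ and $|\nabla K_t(w)|\lesssim|w|^{-n-1}$, uniformly in $t$.

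For a finite set $E\subset(0,\infty)$ take $B_1=\ell^2_S$, $B_2=\ell^2_S(\ell^\infty(E))$, and
\[
\vec K(w)u=\big(K_t(w)u_s\big)_{s\le S,\ t\in E}.
\]
The kernel bounds in (c) hold with $A\lesssim1$. So does the $L^2$ bound, by \eqref{eq:smooth}, (a), and (b), applied to each $h_s$ separately. Thus (c) gives
\[
\Big\|\max_{t\in E}|K_t*h|\Big\|_p\lesssim p^*\|h\|_p .
\]
Let $E$ increase to the set of positive rationals, and conclude by \eqref{eq:smooth} and (b).
\end{proof}

\end{document}
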